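# A Rissanen theorem for lossy compression: the exact cost of universal coding and source identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fixed-rate universal lossy codes for memoryless sources on compact alphabets. For a smooth $k$-parameter family, the optimal distortion redundancy of a code that also identifies the source at the parametric rate is $|D'(R)|\,(k+1)\log n/(2n)$. The previous bound was $O(\sqrt{\log n/n})$, with no converse. Without identification, $k$ is replaced by the number $m\le k$ of parameters that affect the optimal reproduction distribution. We prove a lower bound for the whole trade-off between these extremes. It is attained, among other cases, for analytic families of real densities under squared error. We also give one code sequence with redundancy $O(\log n/n)$ for every source on $[0,1]$ with $D(R)>0$, with a sharp constant.

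## 1. Setting and previous results

Let $\mathcal X,\mathcal Y$ be compact subsets of Euclidean spaces, possibly finite. Let $\rho\ge0$ be a Hölder continuous distortion measure, and put $\rho(\mathbf x,\mathbf y)=\sum_i\rho(x_i,y_i)$ for blocks. Logarithms are natural and the rate $R>0$ is fixed.

A *code* of length $n$ has at most $e^{nR}$ messages, any header included. Message $j$ is decoded to a word $\mathbf y_j\in\mathcal Y^n$ and, when identification is required, to a parameter estimate $\hat\theta_j$. As in [2], the encoder may also see finitely many other source letters.

For an i.i.d. source $P$, let $D_n(P)$ be the code's expected distortion per letter. Let $D_P(\cdot)$ be Shannon's distortion-rate function, and write $D(P)=D_P(R)$. Call $P$ *unsaturated* if $D(P)>\int\min_y\rho(x,y)\,dP$. For example, every source with a density is unsaturated when $\rho=|x-y|^p$ and $\mathcal X\subset\mathcal Y$.

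For unsaturated $P$, the slope $s_P=-D_P'(R)$ exists and is positive (Lemma 1). Define the *normalized redundancy* $r_n(P)$ by
$$D_n(P)-D(P)=r_n(P)\,s_P\,\frac{\log n}{n}.$$

Rissanen [1] showed that universal *lossless* coding of a regular $k$-parameter family costs $(k/2)\log n$ nats per block for most parameters, and that an optimal code can identify the source as it compresses. To my knowledge, the best lossy counterparts are the following.

* **Known source.** For finite alphabets the optimal $r_n$ tends to $1/2$ (Pilc [4]; Zhang, Yang and Wei [5]). Yang and Zhang [6] extended the upper bound to abstract alphabets. Fan [7] recently found the variable-length coefficients for known sources on general alphabets.
* **Unknown source, finite alphabets.** For the full simplex of sources, under regularity conditions that force $|\mathcal Y|\le|\mathcal X|$, the optimal $r_n$ tends to $|\mathcal Y|/2$ for most sources (Yang and Zhang [8]).
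* **Parametric families.** Chou, Effros and Gray [9] obtained a rate overhead of $(k/2)\log n/n$ relative to the best block code, assuming that the optimal codes depend smoothly on the parameter. For joint coding and identification, Raginsky [2, 3] obtained redundancy $O(\sqrt{\log n/n})$.
* **All bounded real sources, squared error.** Linder, Lugosi and Zeger [10] obtained $O(\sqrt{\log n/n})$.

The view that lossy codes model the reproduction distribution is developed by Kontoyiannis and Zhang [11] and by Madiman and Kontoyiannis [12].

## 2. New results

For a probability measure $Q$ on $\mathcal Y$ and $s>0$, put
$$Z_{Q,s}(x)=\int e^{-\rho(x,y)/s}Q(dy),\qquad g_{Q,s}=-s\log Z_{Q,s}-sR,\qquad G(P,Q,s)=\int g_{Q,s}\,dP,$$
$$D(P,Q)=\sup_{s>0}G(P,Q,s),\qquad \Delta(P,Q)=D(P,Q)-D(P).$$
Here $D(P,Q)$ is the usual formula for the distortion of a rate-$R$ random codebook drawn from $Q$. We have $\min_Q\Delta(P,Q)=0$, and we call the minimizers *optimal* for $P$.

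A *smooth family* is a map $\theta\mapsto P_\theta$ from a bounded open set $\Theta\subset\mathbb R^k$ to unsaturated sources that is $C^2$ in total variation norm. We write $\theta$ for $P_\theta$ in arguments. Lemma 2 shows that, for almost every $\theta$ whose optimal distribution $Q_\theta$ is unique,
$$\Delta(\theta+v,Q_\theta)=\tfrac12v^TJ(\theta)v+o(|v|^2)\tag{1}$$
for a matrix $J(\theta)\succeq0$. At these points put $m(\theta)=\operatorname{rank}J(\theta)$. At all other points put $m(\theta)=0$.

A code sequence *identifies with exponent* $a\in[0,\frac12]$ if $P_\theta(|\hat\theta-\theta|>n^{-b})\to0$ for all $\theta$ and all $b<a$. For $a=0$ this is no constraint. Define
$$\boxed{\ \Lambda_a(\theta)=\frac{1+m(\theta)}2+a\,\bigl(k-m(\theta)\bigr).\ }$$

**Theorem 1 (converse).** Consider any smooth family and any code sequence that identifies with exponent $a$. For every $\varepsilon>0$,
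$$\operatorname{vol}\{\theta:\ r_n(\theta)<\Lambda_a(\theta)-\varepsilon\}\to0 .$$
In particular, $\limsup_n r_n(\theta)\ge\Lambda_a(\theta)$ for almost every $\theta$.

Call $\theta$ *tame* if it has a neighbourhood with bi-Lipschitz coordinates $(u,v)$ onto $(0,1)^m\times(0,1)^{k-m}$, where $m=m(\theta)$, and a choice of optimal distributions $Q_\xi$, such that
$$\Delta(\eta,Q_\xi)\le C|u(\eta)-u(\xi)|^2$$
throughout the neighbourhood.

**Theorem 2 (achievability).** Suppose a smooth family has estimators $\tilde\theta_n(\mathbf X)$ and a sequence $\delta_n=n^{-1/2+o(1)}$ with $P_\theta(|\tilde\theta_n-\theta|>\delta_n)=O(n^{-2})$ for each $\theta$. For each $a\in[0,\frac12]$ there is a code sequence without memory that identifies with exponent $a$ and satisfies:

1. $r_n(\theta)\le(k+1)/2+o(1)$ for almost every $\theta$;
2. $r_n(\theta)\le\Lambda_a(\theta)+o(1)$ for every tame $\theta$.

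Its estimation error is at most $2\delta_n+n^{-a}\sqrt{\log n}$ with probability $1-O(n^{-2})$.

Since $\Lambda_{1/2}=(k+1)/2$, **the optimal redundancy for joint coding and identification at the parametric rate is**
$$|D_\theta'(R)|\,\frac{k+1}{2}\,\frac{\log n}{n}\,(1+o(1)),$$
in Rissanen's sense of "most parameters". This needs no uniqueness, smoothness or tameness of the rate-distortion solution.

The hypotheses cover both examples of [2] on compact alphabets: mixtures of linearly independent densities, and minimal exponential families with bounded statistics. There the method of moments gives $\delta_n=C\sqrt{\log n/n}$, so the identification accuracy of [2] is retained. Both families are real-analytic in $\theta$.

**Theorem 3 (tameness).** Let a smooth family be real-analytic in total variation norm. Suppose that either

* (A) $\mathcal X\subset\mathcal Y=[0,1]^d$, $\rho=|x-y|^2$, and every $P_\theta$ has a density; or
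* (B) $\mathcal Y$ is finite.

Then almost every $\theta$ whose optimal distribution is unique and finitely supported is tame. In case (A) uniqueness always holds, and finite support always holds if $d=1$.

So for analytic families of real densities under squared error, $\Lambda_a$ is the exact trade-off for every $a$.

Identification is free when $m=k$, and it has a price when $m<k$. For example, take symmetric densities on $[-1,1]$, $\mathcal Y=\{\pm1\}$, squared error and $R<\log2$. The uniform $Q$ is always optimal, so $m=0$ and the optimal coefficient is $\frac12+ak$.

The last theorem assumes no parametric model.

**Theorem 4 (all bounded sources).** Let $\mathcal X=\mathcal Y=[0,1]^d$ and $\rho=|x-y|^2$.

1. Let $d=1$. If $D(P)>0$, every optimal $Q$ is finitely supported; let $K(P)$ be the least number of atoms. One code sequence satisfies $r_n(P)\le K(P)+o(1)$ for **every** such $P$.
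2. This constant is sharp near every density. Let $d=1$, let $P_0$ have a density, and let $\varepsilon>0$. There is a smooth family with $|dP_\theta/dP_0-1|<\varepsilon$ and $K(P_\theta)=K(P_0)$ on which every code sequence has $\limsup_n r_n(\theta)\ge K(P_\theta)$ for almost every $\theta$.
3. For any $d$, one code sequence has $D_n(P)-D(P)=O((\log n)^{d+1}/n)$ for every $P$ with $D(P)>0$.

**Scope.** For $a<1/2$ and $m<k$, I prove the matching upper bound only at tame points. The upper bounds are pointwise in the source; uniform bounds can behave differently [13]. The codes are not computationally efficient.

## 3. The single-letter problem

Rescaling $\rho$ does not change $r_n$, so in Sections 3–5 we assume $0\le\rho\le1$. Spaces of probability measures carry the weak topology.

Let $Q_{x,s}(dy)=e^{-\rho(x,y)/s}Q(dy)/Z_{Q,s}(x)$. Differentiation gives
$$\partial_sg_{Q,s}(x)=\mathrm{KL}(Q_{x,s}\|Q)-R,\qquad \partial_s^2g_{Q,s}(x)=-s^{-3}\operatorname{Var}_{Q_{x,s}}\rho(x,\cdot).\tag{2}$$
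The function $g$ and its $s$-derivatives are jointly continuous in $(x,Q,s)$. The function $G$ is convex in $Q$ and concave in $s$. Its derivative at $Q$ in the direction $\delta_y-Q$ is $s(1-c_{P,Q,s}(y))$, where
$$c_{P,Q,s}(y)=\int\frac{e^{-\rho(x,y)/s}}{Z_{Q,s}(x)}\,P(dx).$$

The standard parametric form of the distortion-rate function [14] is
$$\min_QG(P,Q,s)=\inf_{R'\ge0}\{D_P(R')+s(R'-R)\}.$$
Taking the supremum over $s$ and applying Sion's minimax theorem gives $D(P)=\min_QD(P,Q)$. As a supremum of continuous functions, $D(P,Q)$ is jointly lower semicontinuous.

**Lemma 1.** Let $P_0$ be unsaturated.

(a) The slope $s_0=s_{P_0}$ exists and is positive. A measure $Q$ is optimal if and only if, for some $s>0$ (necessarily $s_0$),
$$c_{P_0,Q,s}\le1\text{ on }\mathcal Y,\qquad \partial_sG(P_0,Q,s)=0.\tag{3}$$

(b) Put $I=[s_0/2,2s_0]$. There are an open set $\mathcal U\ni P_0$, an open set $\mathcal V$ containing every $Q$ optimal for $P_0$, and $\kappa>0$ with the following property. On $\mathcal U\times\mathcal V\times I$ we have $\partial_s^2G\le-\kappa$, and $G(P,Q,\cdot)$ has its global maximum at an interior point $s(P,Q)$ of $I$.

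(c) $D(\cdot)$ is continuous at $P_0$. If $P_j\to P_0$ and $\Delta(P_j,Q_j)\to0$, every limit point of $(Q_j)$ is optimal for $P_0$.

(d) Let $P\in\mathcal U$ be unsaturated, let $Q^*\in\mathcal V$ be optimal for $P$, and put $s=s_P$. For all $Q\in\mathcal V$,
$$\Delta(P,Q)\ge\frac\kappa2\,(s(P,Q)-s)^2+\frac s2\,\|Z_{Q,s}-Z_{Q^*,s}\|_{L^2(P)}^2.\tag{4}$$

*Proof.* (a) The function $D_{P_0}$ is convex and decreases to $\int\min_y\rho\,dP_0$. So any subgradient $-s_0$ at $R$ is negative, and $\min_QG(P_0,Q,s_0)=D(P_0)$. For optimal $Q$ and all $s$,
$$G(P_0,Q,s)\le D(P_0)\le G(P_0,Q,s_0).$$
Thus $(Q,s_0)$ is a saddle point, which is condition (3). Conversely, a saddle point gives an optimal $Q$.

By (2) and (3), the average of $\mathrm{KL}(Q_{x,s_0}\|Q)$ is $R>0$. Hence $\rho(x,\cdot)$ is not $Q$-a.s. constant for a set of $x$ of positive probability. So $\partial_s^2G(P_0,Q,s)<0$ for all $s$, and $s_0$ is unique.

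(b) For optimal $Q$ we have $\partial_sG>0$ at $s_0/2$, $\partial_sG<0$ at $2s_0$, and $\partial_s^2G<0$ on $I$. These conditions are open in $(P,Q)$, and the optimal set is compact.

(c) By (b), $D(P,Q)$ is continuous on $\mathcal U\times\mathcal V$, so $\limsup D(P_j)\le D(P_0)$. Lower semicontinuity and compactness give both claims.

(d) Split
$$\Delta(P,Q)=[G(P,Q,s(P,Q))-G(P,Q,s)]+[G(P,Q,s)-G(P,Q^*,s)].$$
Strong concavity bounds the first bracket. For the second, integrate
$$\log(z^*/z)\ge1-z/z^*+\tfrac12(z-z^*)^2\qquad(0<z,z^*\le1),$$
and use $\int Z_{Q,s}/Z_{Q^*,s}\,dP=\int c_{P,Q^*,s}\,dQ\le1$. ∎

### Localization

For a smooth family, define
$$\Gamma(\theta,\eta)=\min_Q\,[\Delta(\theta,Q)+\Delta(\eta,Q)].$$
This measures how well one reproduction distribution can serve two sources.

Apply Lemma 1 at a parameter $\theta_0$. By (c), there is a closed ball $B$ around $\theta_0$ such that, for $\theta,\eta\in B$, we have $P_\theta\in\mathcal U$ and every minimizer in $\Gamma(\theta,\eta)$ lies in $\mathcal V$. The interiors of countably many such balls cover $\Theta$, so we may work in one of them.

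Write $f_Q(\theta)=D(\theta,Q)$ and $f(\theta)=D(\theta)$. By the implicit function theorem, $s(\theta,Q)$ is Lipschitz in $\theta$, uniformly in $Q\in\mathcal V$. Also $f_Q$ is $C^2$, with
$$\nabla^2f_Q=G_{\theta\theta}-G_{\theta s}G_{\theta s}^T/G_{ss}.$$
This Hessian is bounded and jointly continuous on $B\times\mathcal V$. Hence $f=\min_{Q\in\mathcal V}f_Q$ is a concave function plus a quadratic. By Alexandrov's theorem, $f$ has a second-order Taylor expansion at almost every point.

**Lemma 2.** Let $\theta$ be an interior point of $B$ at which $f$ has a second-order expansion.

(a) For any choice of optimal $Q_\xi$, we have $\Delta(\theta,Q_\xi)=O(|\xi-\theta|^2)$ as $\xi\to\theta$.

(b) If $Q_\theta$ is unique, then (1) holds, and
$$\Gamma(\theta,\theta+v)\ge\tfrac14v^TJ(\theta)v-o(|v|^2).$$

*Proof.* (a) The function $h=f_{Q_\xi}-f$ is nonnegative and vanishes at $\xi$. Therefore
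$$h(\theta)\le h(\theta)+h(2\xi-\theta)-2h(\xi).$$
The right side is $O(|\xi-\theta|^2)$, by the Hessian bound and the expansion of $f$ at $\theta$.

(b) The function $f_{Q_\theta}-f$ is nonnegative and vanishes at $\theta$. This gives (1) with $J=\nabla^2f_{Q_\theta}(\theta)-\nabla^2f(\theta)$.

Let $Q^v$ attain $\Gamma(\theta,\theta+v)$. By Lemma 1(c) and uniqueness, $Q^v\to Q_\theta$ as $v\to0$. With $h=f_{Q^v}-f\ge0$,
$$\Gamma(\theta,\theta+v)\ge h(\theta)+h(\theta+v)-2h(\theta+v/2)=\tfrac14v^TJv+o(|v|^2).$$
The last step uses the joint continuity of $\nabla^2f_Q$. ∎

## 4. Proof of the converse

We show that each codeword is useful only for a set of parameters of small volume. Most parameters can then use only a small fraction of the messages.

Fix an unsaturated $P$, an optimal $Q^*$ and $s=s_P$. Define
$$U(\mathbf x,\mathbf y)=\frac1s\Bigl(\rho(\mathbf x,\mathbf y)-\sum_ig_{Q^*,s}(x_i)\Bigr).$$
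If $\mathbf Y$ is the output of a code, then
$$\mathbb E\,U(\mathbf X,\mathbf Y)=r_n(P)\log n.\tag{5}$$

### 4.1 One codeword

The first lemma is a familiar tilting and anti-concentration estimate; compare [15, Lemma 47] and [7].

**Lemma 3.** There is $C=C(P)$ such that, for all $\mathbf y\in\mathcal Y^n$ and $t\le nR/2$,
$$P^n\{U(\mathbf X,\mathbf y)\le t\}\le Cn^{-1/2}e^{t-nR}.$$

*Proof.* Let $\iota(x,y)=-\rho(x,y)/s-\log Z_{Q^*,s}(x)$ and $S=\sum_i\iota(X_i,y_i)$. Then $|\iota|\le1/s$ and $U=nR-S$.

Put $c=c_{P,Q^*,s}\le1$, $W_y(dx)=e^{\iota(x,y)}P(dx)/c(y)$ and $W=\bigotimes_iW_{y_i}$. Then $dP^n/dW\le e^{-S}$.

Let $\mu_y$ and $\sigma_y^2$ be the mean and variance of $\iota(\cdot,y)$ under $W_y$. Since $\iota$ is bounded,
$$e^{\mu_y}\le e^{\mu_y}/c(y)=\mathbb E_{W_y}e^{-(\iota-\mu_y)}\le1+C_0\sigma_y^2 .$$
Hence $\mathbb E_WS\le C_0\operatorname{Var}_WS$.

If $\operatorname{Var}_WS\ge nR/(4C_0)$, the Berry–Esseen theorem bounds the $W$-probability that $S$ lies in any given unit interval by $C/\sqrt n$. Otherwise $\mathbb E_WS\le nR/4$, and Chebyshev's inequality gives $W(S\ge nR/2)\le C/n$. In both cases, with $t'=nR-t\ge nR/2$,
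$$P^n(S\ge t')\le\sum_{j\ge0}e^{-t'-j}\,W\bigl(S\in[t'+j,t'+j+1]\bigr)\le C'n^{-1/2}e^{-t'}.\qquad∎$$

A union bound over the codewords shows that the negative part of $U(\mathbf X,\mathbf Y)$ has bounded expectation. So by (5), for every $\gamma>0$,
$$r_n(P)\ge\gamma\Pr\{U(\mathbf X,\mathbf Y)>\gamma\log n\}-o(1).\tag{6}$$

### 4.2 Which codewords can serve a source

For $\theta\in B$ and $Q\in\mathcal V$, put $s'=s(\theta,Q)$ and
$$\varphi_{\theta,Q}(y)=s'\,(c_{\theta,Q,s'}(y)-1).$$
Because $\partial_sG=0$ at $s'$, the derivative of $D(\theta,\cdot)$ at $Q$ in the direction $\delta_y-Q$ is $-\varphi_{\theta,Q}(y)$. The function $\varphi_{\theta,Q}(y)$ is Lipschitz in $\theta$, uniformly in $Q$ and $y$.

Take a $1/n$-net of $B$ with $O(n^k)$ points. For each pair of net points, choose a minimizer in the definition of $\Gamma$. These minimizers form a set $\mathcal Q_n\subset\mathcal V$ of size $O(n^{2k})$.

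Put $\varepsilon_n=(\log n)^2/n$. Call $\mathbf y\in\mathcal Y^n$ *plausible for* $\theta$ if
$$\frac1n\sum_i\varphi_{\theta,Q}(y_i)\ge\frac12\Delta(\theta,Q)-\varepsilon_n\qquad\text{for all }Q\in\mathcal Q_n.\tag{7}$$

**Lemma 4.** For large $n$ and all $\theta,\eta\in B$, if some word is plausible for both $\theta$ and $\eta$, then $\Gamma(\theta,\eta)\le5\varepsilon_n$.

*Proof.* Let $\theta',\eta'$ be the nearest net points, and let $Q\in\mathcal Q_n$ be their minimizer. First-order optimality gives $\varphi_{\theta',Q}+\varphi_{\eta',Q}\le0$ on $\mathcal Y$. Hence $\varphi_{\theta,Q}+\varphi_{\eta,Q}\le C/n$. Adding the two inequalities (7) gives
$$\Delta(\theta,Q)+\Delta(\eta,Q)\le4\varepsilon_n+2C/n.\qquad∎$$

**Lemma 5.** Fix $\theta\in B$, $\gamma>0$ and any sequence of codes. With $P_\theta$-probability tending to one, every codeword $\mathbf y$ with $U(\mathbf X,\mathbf y)\le\gamma\log n$ is plausible for $\theta$.

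*Proof.* Fix $Q\in\mathcal Q_n$. Write $s'=s(\theta,Q)$, $\Delta=\Delta(\theta,Q)$ and $h=g_{Q,s'}-g_{Q^*,s}$. The constants below do not depend on $Q$.

The function $h$ is bounded, has mean $\Delta$, and satisfies
$$|h|\le C|s'-s|+C|Z_{Q,s}-Z_{Q^*,s}|.$$
By (4), $\mathbb Eh^2\le C\Delta$. By Bernstein's inequality, the event
$$T_Q=\Bigl\{\sum_ih(X_i)\ge n(\Delta-\varepsilon_n)/2\Bigr\}$$
fails with probability at most $e^{-c_1n(\Delta+\varepsilon_n)}\le e^{-c_1\log^2n}$, for some $c_1>0$.

Let $\mathbf y$ violate (7) for this $Q$, and put
$$U'=\frac1{s'}\Bigl(\rho(\mathbf X,\mathbf y)-\sum_ig_{Q,s'}(X_i)\Bigr)=\frac1{s'}\Bigl(sU-\sum_ih(X_i)\Bigr).$$
Using $c\le e^{c-1}$,
$$\mathbb Ee^{-U'}=e^{-nR}\prod_ic_{\theta,Q,s'}(y_i)\le\exp\Bigl(-nR+\frac{n(\Delta/2-\varepsilon_n)}{s'}\Bigr).$$
On $T_Q\cap\{U\le\gamma\log n\}$ we have $s'U'\le s\gamma\log n-n(\Delta-\varepsilon_n)/2$. In Markov's inequality the terms in $\Delta$ cancel, leaving
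$$\Pr\bigl(T_Q\cap\{U(\mathbf X,\mathbf y)\le\gamma\log n\}\bigr)\le\exp\Bigl(-nR+\frac{s\gamma\log n-\frac12\log^2n}{s'}\Bigr).$$
Sum this over at most $e^{nR}$ codewords and add $\Pr(T_Q^c)$. The result is smaller than any power of $1/n$, so it can be summed over $\mathcal Q_n$. ∎

### 4.3 Proof of Theorem 1

The final step is a volume count in the manner of Rissanen [1]. For a coordinate subspace $V\subset\mathbb R^k$ and an integer $l\ge1$, define the closed set
$$E_{V,l}=\{\theta\in B:\ \Gamma(\theta,\eta)\ge|\eta-\theta|^2/l\ \text{ for all }\eta\in\operatorname{int}B\text{ with }\eta-\theta\in V,\ |\eta-\theta|<1/l\}.$$
A positive semidefinite matrix of rank $m$ is positive definite on some $m$-dimensional coordinate subspace. So by Lemma 2(b), almost every $\theta\in B$ lies in some $E_{V,l}$ with $\dim V=m(\theta)$. For $m(\theta)=0$ this is trivial.

Since $\Theta$ has finite volume, it suffices to prove the claim on a measurable set $E\subset E_{V,l}\cap\operatorname{int}B$ of diameter less than $1/l$, with $m=\dim V$ in place of $m(\theta)$.

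Fix $b<a$ and $0<\gamma<(1+m)/2+b(k-m)$. For each message $j$, let
$$S_j=\{\theta\in E:\ \mathbf y_j\text{ is plausible for }\theta,\ |\hat\theta_j-\theta|\le n^{-b}\}.$$
By Lemma 4, each slice of $S_j$ parallel to $V$ has diameter at most $\sqrt{5l\varepsilon_n}$. The projection of $S_j$ on $V^\perp$ has diameter at most $2n^{-b}$. By Fubini's theorem,
$$\operatorname{vol}S_j\le C\varepsilon_n^{m/2}n^{-b(k-m)}.$$

Put $A_n(\theta)=n^{\gamma-1/2}e^{-nR}\,\#\{j:\theta\in S_j\}$. Then
$$\int_EA_n\,d\theta\le C(\log n)^m\,n^{\gamma-(1+m)/2-b(k-m)}\to0 .$$

Fix $\theta\in E$. By Lemma 5 and the identification property, outside an event of probability $o(1)$, the inequality $U(\mathbf X,\mathbf Y)\le\gamma\log n$ forces the transmitted message $j$ to satisfy $\theta\in S_j$. Lemma 3 then gives
$$\Pr\{U(\mathbf X,\mathbf Y)\le\gamma\log n\}\le C(\theta)A_n(\theta)+o(1).$$

Every subsequence has a further subsequence along which $A_n\to0$ almost everywhere on $E$. Along it, (6) gives $\liminf r_n\ge\gamma$ almost everywhere on $E$. Therefore $\operatorname{vol}\{\theta\in E:r_n(\theta)<\gamma-\varepsilon\}\to0$ for each $\varepsilon>0$. Let $b\uparrow a$, and let $\gamma$ increase to its bound. ∎

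## 5. Achievability

We need one deterministic codebook that works simultaneously for all sources to which $Q$ is well matched.

**Proposition 6.** For every $n$, $Q$ and $M\ge1$ there is a codebook $\mathcal C(n,Q,M)$ of at most $M$ words, such that the following holds. Suppose $P$ is unsaturated, $\Delta(P,Q_n)=O(1/n)$, and $\log M_n=nR-\ell_n$ with $0\le\ell_n=O(\sqrt n)$. Then
$$\mathbb E_P\min_{\mathbf y\in\mathcal C(n,Q_n,M_n)}\rho(\mathbf X,\mathbf y)\le nD(P)+s_P\bigl(\ell_n+\tfrac12\log n+\log\log n\bigr)+O(1).$$

*Proof.* **Step 1: the codebook.** We may assume that $n$ is large and $p=4\log n/M\le1$.

By Hölder continuity there is a quantizer $x\mapsto[x]$ of $\mathcal X$ with $n^{O(1)}$ values such that $|\rho(x,y)-\rho([x],y)|\le1/n$ for all $y$. The quantized blocks fall into $e^{O(n\log n)}$ type classes.

Let $\tau(\mathbf x)$ be the least $t$ with $Q^n\{\mathbf y:\rho(\mathbf x,\mathbf y)\le t\}\ge p$. It is permutation invariant, and $|\tau(\mathbf x)-\tau([\mathbf x])|\le1$. Say that $\mathbf y$ *covers* $\mathbf x$ if $\rho(\mathbf x,\mathbf y)\le\tau(\mathbf x)$. Call a type class *thin* if no single word covers more than a fraction $n^{-4}$ of it.

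Draw $M$ words independently from $Q^n$. Fix a thin class, and let $u_j$ be its uncovered fraction after $j$ draws. While $u_{j-1}>1/n$, the variable
$$\zeta_j=n^3(u_{j-1}-u_j)/u_{j-1}$$
lies in $[0,1]$ and has conditional mean at least $n^3p$. Since $e^{-\zeta}\le1-\zeta/2$ on $[0,1]$,
$$\mathbb E\bigl[1\{u_M>1/n\}\,e^{-\sum_j\zeta_j}\bigr]\le e^{-n^3Mp/2}=e^{-2n^3\log n}.$$
On $\{u_M>1/n\}$ we have $u_M\le\exp(-n^{-3}\sum_j\zeta_j)$, so $\sum_j\zeta_j<n^3\log n$. Hence $\Pr(u_M>1/n)\le e^{-n^3\log n}$.

By a union bound, some codebook covers all but a fraction $1/n$ of every thin class. This is $\mathcal C(n,Q,M)$. It does not depend on $P$.

**Step 2: bounding $\tau$.** Apply Lemma 1 at $P$ and write $s=s_P$, $Q=Q_n$. For large $n$ we have $Q\in\mathcal V$. Let $P_{\mathbf x}$ be the empirical measure of $\mathbf x$, and put
$$t_n=\frac{\ell_n+\frac12\log n+\log\log n+32/s+\log8}{n},\qquad F(\mathbf x)=\partial_sG(P_{\mathbf x},Q,s)+t_n .$$
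By (4), $s(P,Q)-s=O(n^{-1/2})$, so $\partial_sG(P,Q,s)=O(n^{-1/2})$. It follows that $\mathbb EF(\mathbf X)^2=O(1/n)$.

Let $D_{\max}=\min_y\int\rho(x,y)\,dP$. This equals $D_P(0)$ and so exceeds $D(P)$. Fix a small $\delta>0$. Call $\mathbf x$ *typical* if
$$P_{\mathbf x}\in\mathcal U,\quad|F(\mathbf x)|\le\delta,\quad G(P_{\mathbf x},Q,s)\le D(P)+\delta,\quad\min_y\int\rho(x,y)\,dP_{\mathbf x}\ge D_{\max}-\delta .$$
By Chebyshev's inequality, applied to finitely many bounded functions, $\mathbf X$ is typical with probability $1-O(1/n)$.

Let $\mathbf x$ be typical, with $\delta<\kappa s/2$. Strong concavity gives $\sigma\in I$ with $\partial_sG(P_{\mathbf x},Q,\sigma)=-t_n$. Let $W=\bigotimes_iQ_{x_i,\sigma}$ and $\mu=\mathbb E_W\rho(\mathbf x,\mathbf Y)$. By (2),
$$\log\frac{dW}{dQ^n}(\mathbf y)=n(R-t_n)-\frac{\rho(\mathbf x,\mathbf y)-\mu}{\sigma},\qquad \mu=n[G(P_{\mathbf x},Q,\sigma)+\sigma t_n].$$

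We claim that $W(|\rho-\mu|\le16)\ge1/(2\sqrt n)$. Let $\omega\le\sqrt n/2$ be the standard deviation of $\rho(\mathbf x,\mathbf Y)$ under $W$. If $\omega\le8$, use Chebyshev's inequality. If $\omega>8$, the normal approximation gives the window mass at least $3/\omega$, and the Berry–Esseen error is at most $2/\omega$. This proves the claim.

Since $\sigma\ge s/2$, it follows that
$$Q^n\{\rho(\mathbf x,\mathbf Y)\le\mu+16\}\ge\frac{e^{-n(R-t_n)-32/s}}{2\sqrt n}=p .$$
Thus $\tau(\mathbf x)\le\mu+16$. Strong concavity also gives
$$\mu\le\bar\mu(\mathbf x):=n\Bigl[G(P_{\mathbf x},Q,s)+st_n+\frac{F(\mathbf x)^2}{2\kappa}\Bigr].$$

**Step 3: typical classes are thin.** For typical $\mathbf x$,
$$\tau([\mathbf x])\le n\bigl(D(P)+\delta+\delta^2/(2\kappa)+o(1)\bigr).$$
Fix any $\mathbf y$. The distortion between $\mathbf y$ and a uniformly random permutation of $[\mathbf x]$ has mean at least $n(D_{\max}-\delta)-1$. Its Doob martingale has increments bounded by $2$. For small $\delta$, Azuma's inequality shows that $\mathbf y$ covers an exponentially small fraction of the class, uniformly in $\mathbf y$.

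Given its type, $[\mathbf X]$ is uniform on its class. So with probability $1-O(1/n)$, the block $\mathbf X$ is typical and $[\mathbf X]$ is covered. In that case $\min_{\mathbf y}\rho(\mathbf X,\mathbf y)\le\bar\mu(\mathbf X)+18$.

Both sides of this inequality are always $O(n)$. The expected distortion is therefore at most
$$\mathbb E\bar\mu+O(1)=nG(P,Q,s)+snt_n+O(1).$$
Finally, $G(P,Q,s)\le D(P,Q)=D(P)+O(1/n)$. ∎

### Proof of Theorem 2

We use a two-stage code, as in [2, 9].

Let list $0$ be $\Theta\cap n^{-1/2}\mathbb Z^k$. For each $m$, cover the tame points with $m(\theta)=m$ by countably many of their charts. Number all these charts $i=1,2,\dots$. In chart $i$, divide each $u$-axis into $\lceil\sqrt n\rceil$ equal intervals and each $v$-axis into $\lceil n^a\rceil$ equal intervals. Let list $i$ consist of the cell centres.

Write $L_i$ for the size of list $i$. To each point $\xi$ of list $i$ assign the codebook
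$$\mathcal C\bigl(n,Q_\xi,\lfloor2^{-i-1}e^{nR}/L_i\rfloor\bigr),$$
omitting it if the size is zero, and tag its words with $\xi$. There are at most $e^{nR}$ tagged words in all.

Call a tag *eligible* if it lies within $\delta_n+n^{-a}\sqrt{\log n}$ of $\tilde\theta_n(\mathbf X)$. The encoder sends a word of least distortion among those with eligible tags, or an arbitrary message if there are none. The decoder outputs the word and its tag.

Fix $\theta$. With probability $1-O(n^{-2})$ we have $|\tilde\theta_n-\theta|\le\delta_n$. On this event, for large $n$, any given tag within $O(n^{-a})$ of $\theta$ is eligible. List $0$ contains such a tag, which proves the bound on the estimation error.

For almost every $\theta$, Lemma 2(a) shows that the nearest point $\xi$ of list $0$ has $\Delta(\theta,Q_\xi)=O(1/n)$. Proposition 6 with $\ell_n=(k/2)\log n+O(1)$ gives claim 1.

For tame $\theta$, the centre $\xi$ of its cell has $|\xi-\theta|=O(n^{-a})$ and $\Delta(\theta,Q_\xi)=O(1/n)$. Now $\ell_n=(m/2+a(k-m))\log n+O(1)$, which gives claim 2. ∎

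## 6. Proof of Theorem 3

**Uniqueness in case (A).** By (4), two optimal measures have the same $Z_{Q,s}$ on a set of positive Lebesgue measure. By analyticity, their Gaussian convolutions agree on $\mathbb R^d$. Taking Fourier transforms shows that the measures are equal.

**Finite support for $d=1$.** This is known [16], and holds for every unsaturated $P$. The function $c=c_{P,Q,s}$ is entire and tends to $0$ at $\pm\infty$, so $\{c=1\}\cap[0,1]$ is finite. Since $c\le1$ on $[0,1]$ and $\int c\,dQ=1$, this set supports $Q$. It lies in $(0,1)$, because $c'(0)>0>c'(1)$.

**Almost-everywhere smoothness.** Call a set *definable* if it is built from polynomial inequalities and from graphs of real-analytic functions restricted to compact boxes, using finitely many Boolean operations and quantifiers. We use the following consequence of cell decomposition [17].

> If a map $q$ on $A\subset\mathbb R^k$ has a definable graph, then almost every point of $A$ has a neighbourhood in $\mathbb R^k$, contained in $A$, on which $q$ is $C^2$ and has constant rank.

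Write $Q^q=\sum_{j\le K}w_j\delta_{z_j}$, where $q=(w,z)$ has positive weights and distinct, lexicographically ordered atoms. In case (B), fix the support, so that $q=w$. Restrict $\theta$ to a compact box and $s$ to an interval $[1/l,l]$. Countably many such choices cover all the points in question.

The functions in (3) are analytic in $(\theta,q,s)$, and also in $y$ in case (A), on a neighbourhood of the compact closure of this range. So the statement "$Q^q$ satisfies (3) for $P_\theta$ and some $s\in[1/l,l]$" is definable. In case (B), uniqueness is a further definable condition.

Hence near almost every point in question, $Q_\theta=Q^{q(\theta)}$ with $q$ of class $C^2$ and of constant rank $m'$.

**The tameness inequality.** The rank theorem gives $C^2$ coordinates $(u,v)$ on a small cube, with $u\in\mathbb R^{m'}$, in which $q$ depends only on $u$.

By Lemma 1(b) and the implicit function theorem, $u\mapsto\Delta(\eta,Q^{q(u)})$ has bounded second derivatives, uniformly in $\eta$. It is nonnegative and vanishes at the interior point $u(\eta)$. So it is at most $C|u-u(\eta)|^2$.

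**The rank.** It remains to show that $m'=m(\theta)$. We prove
$$\ker J(\theta)=\ker dq(\theta).\tag{8}$$
The function $\Delta(\cdot,Q_\theta)$ vanishes on the fibre of $q$ through $\theta$. Thus $\ker dq\subset\ker J$.

Conversely, let $Je=0$ and put $\dot q=dq(e)$. Apply (4) to the source $P_{\theta+te}$ with $Q=Q_\theta$, divide by $t^2$, and let $t\to0$. The two terms of (4) give, with $s=s_\theta$ held fixed:

* (i) the derivative of $Z_{Q^q,s}$ along $\dot q$ is zero $P_\theta$-almost everywhere;
* (ii) the derivative of $s(\theta,Q^q)$ along $\dot q$ is zero, and hence so is that of $\partial_sG(\theta,Q^q,s)$.

In case (A), the derivative in (i) is
$$\sum_j\Bigl(\dot w_j+\frac{2w_j}{s}\,\dot z_j\cdot(x-z_j)\Bigr)e^{-|x-z_j|^2/s}.$$
By analyticity it vanishes on $\mathbb R^d$. Exponentials with distinct frequencies are linearly independent over polynomials, so $\dot q=0$.

In case (B), (i) says that $Z$ is $P_\theta$-almost everywhere unchanged along the line $q+t\dot q$. Along this line $c$ is therefore constant and $\partial_sG$ is affine. By (ii), $\partial_sG$ stays zero. So (3) holds for all small $t$, and uniqueness forces $\dot q=0$. This proves (8). ∎

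## 7. Proof of Theorem 4

**Part 1.** Finite support was shown in Section 6. Let $N=\lceil\sqrt n\rceil$. For each $K$, list the measures with at most $K$ atoms whose weights and locations are multiples of $1/N$. There are at most $L_K=(N+1)^{2K-1}$ of them.

Take the union of the codebooks $\mathcal C(n,Q,\lfloor2^{-K}e^{nR}/L_K\rfloor)$ over all $K$ and all listed $Q$. Encode to a word of least distortion.

Let $Q^{q_0}$ be optimal for $P$, with $K=K(P)$ atoms. Its weights are positive and its atoms lie in $(0,1)$. So $q\mapsto\Delta(P,Q^q)$ is smooth near $q_0$ and has an interior minimum of zero there. The nearest listed measure therefore has $\Delta=O(1/n)$.

Proposition 6 with $\ell_n=\frac{2K-1}2\log n+O(1)$ gives $r_n(P)\le K+o(1)$.

**Part 2.** We construct a family along which all $2K-1$ parameters of the optimal distribution vary freely.

Let $Q=Q^{q_0}=\sum_{j\le K}w_j\delta_{z_j}$ be optimal for $P_0$. Put $s=s_{P_0}$, $Z=Z_{Q,s}$ and $c_0=c_{P_0,Q,s}$. Since $R>0$, we have $K\ge2$. Let $A\subset(0,1)$ be the finite set where $c_0=1$. Consider the functions
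$$\psi_{z,i}(x)=\frac{\partial_z^i\,e^{-(x-z)^2/s}}{Z(x)}\quad(z\in A,\ i=0,1,2),\qquad H(x)=\mathrm{KL}(Q_{x,s}\|Q).$$

*These functions are linearly independent in $L^2(P_0)$.* By analyticity, any linear relation holds on all of $\mathbb R$. The $\psi_{z,i}$ are independent, as in Section 6, so a nontrivial relation must involve $H$.

Now $H+\log Z$ is an entire function divided by $Z$. A relation involving $H$ would therefore extend $\log Z$ to a meromorphic function on $\mathbb C$. Its derivative $Z'/Z$ would have zero residues, so $Z$ would have no complex zeros.

But $e^{x^2/s}Z(x)$ is a sum of $K\ge2$ distinct exponentials. By Hadamard's theorem, a zero-free entire function of exponential type is a single exponential. This is a contradiction.

*First perturbation.* By independence, we can choose $h$ in the span of these functions with $\int hH\,dP_0=0$, such that
$$\beta(y)=\int h(x)\,\frac{e^{-(x-y)^2/s}}{Z(x)}\,P_0(dx)$$
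satisfies $\beta=\beta'=0$ and $\beta''=-1$ at each $z_j$, and $\beta=-1$ at the other points of $A$. Then $\int h\,dP_0=\sum_jw_j\beta(z_j)=0$.

For small $t>0$, the measure $P_1=(1+th)P_0$ is a probability measure, with $c_{P_1,Q,s}=c_0+t\beta$. Near $A$ we have $\beta\le0$, with equality only at the $z_j$. Away from $A$, the function $c_0$ is bounded away from $1$. So for small $t$, the function $c_0+t\beta$ is at most $1$, equals $1$ only at the $z_j$, and has strictly negative second derivative there.

*Second perturbation.* For $q=(w,z)$ near $q_0$, seek $P_q=(1+h_q)P_1$ with $h_q$ in the span of the $2K+1$ fixed functions $\psi_{z_j,0}$, $\psi_{z_j,1}$ and $H$ defined at $q_0$. Impose the following equations, in which the $z_j$ are the atoms of $Q^q$:
$$c_{P_q,Q^q,s}(z_j)=1,\qquad c_{P_q,Q^q,s}'(z_j)=0\quad(j\le K),\qquad\int\mathrm{KL}(Q^q_{x,s}\|Q^q)\,dP_q=R .$$
These are $2K+1$ linear equations for $h_q$. At $q_0$ their matrix is an invertible Gram matrix, and their solution is $0$. So $h_q$ exists, is analytic in $q$, and is uniformly small near $q_0$. The total mass of $P_q$ is $\sum_jw_j\,c_{P_q,Q^q,s}(z_j)=1$.

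The function $c_{P_q,Q^q,s}$ is $C^2$-close to $c_0+t\beta$. It is therefore strictly concave near each atom and less than $1$ elsewhere. Hence (3) holds, and $Q^q$ is the optimal distribution for $P_q$.

Take $\theta=q$ in a small ball of $\mathbb R^{2K-1}$. By (8), $m=2K-1$ almost everywhere. Theorem 1 with $a=0$ gives the lower bound $(1+m)/2=K$.

**Part 3.** Classify the probability measures on $[0,1]^d$ by rounding each moment of degree at most $\log n$ to a multiple of $1/n$. There are $L\le\exp(O((\log n)^{d+1}))$ nonempty classes. Choose one $Q$ from each, and take the union of the codebooks $\mathcal C(n,Q,\lfloor e^{nR}/L\rfloor)$.

Fix $P$ and an optimal $Q^*$, and let $Q_n$ represent the class of $Q^*$. All moments converge, so $Q_n\to Q^*$ and eventually $Q_n\in\mathcal V$.

By Cauchy's estimates, the Taylor coefficient of $y^\alpha$ in $e^{-|x-y|^2/s}$ has modulus at most $C\,10^{-|\alpha|}$, uniformly for $x\in\mathcal X$ and $s\in I$. Hence $|Z_{Q_n,s}-Z_{Q^*,s}|=O(1/n)$ uniformly on $\mathcal X\times I$, and so $\Delta(P,Q_n)=O(1/n)$. Apply Proposition 6 with $\ell_n=O((\log n)^{d+1})$. ∎
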